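\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\NewCenter}{\textnormal{\textsc{NewCenter}}}

\title{Online Differentially Private Clustering, One Center at a Time}
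\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit differentially private (DP) $k$-means and $k$-median clustering of a stream. \citet{Cohen26} showed how to convert a stream, online and in small space, into a private stream that is a \emph{semi-coreset} of it at all times, and they deduced a DP algorithm for consistent clustering. We give a short proof of their semi-coreset theorem from first principles. Our algorithm cuts the stream into phases and opens one center per phase, read off from a noisy sum over a hash bucket. It calls no clustering subroutine, and each input point enters only two threshold tests and one sum. The dependence on $k$ also improves, both in the additive error and in the leading term of the running time.
\end{abstract}

\section{Introduction}

Differential Privacy (DP)~\citep{DKMMN06,DMNS06} asks that the output distribution of an algorithm barely change when one record is withheld. The requirement is especially demanding when records keep arriving and an answer is published after each one, since all the answers must be private jointly.

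We consider this setting for \emph{$(k,p)$-clustering}, where one seeks $k$ centers in $\R^d$ minimizing the sum of the $p$th powers of the distances from the data points to their nearest centers. The cases $p=1$ and $p=2$ are $k$-median and $k$-means. The $n$ points are revealed one by one, and a good solution is required for every prefix.

\paragraph{DP Clustering.}
For a static dataset, efficient DP algorithms achieve a constant approximation ratio with small additive error~\citep{KS18,GKM20}. For streams, \citet{EMZ23} obtained small space with an error that is a large power of $d$, while \citet{DHS24} obtained error proportional to $\sqrt d$ without small space. \citet{Cohen26} achieved both, by privately rewriting the input as a stream that approximately preserves the clustering costs of every prefix.

More recently, \citet{AACH26} reached the nearly optimal error $\tilde O(k\sqrt d/\eps)$, even with deletions. For insertions alone, they also outline a short reduction that runs a static DP clustering algorithm on every dyadic interval of the stream. Both constructions store the data points, so neither gives the small-space theorem of \citet{Cohen26}.

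\paragraph{Consistency in Online Clustering.}
The \emph{consistency} of a sequence of solutions $C_1,\dots,C_n$ is the number of center changes $\sum_t|C_t\smallsetminus C_{t-1}|$, where $C_0=\emptyset$~\citep{LV17}. Without privacy, $\tilde O(k)$ changes suffice for a constant approximation~\citep{FLNS21,CJWZ25}. \citet{Cohen26} carried this bound over to DP by running such an algorithm on their rewritten stream.

\subsection{Our Contributions}

We give a simpler proof of the main theorem of \citet{Cohen26}, with somewhat better bounds (see Table~\ref{tab:comparison}).

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every constant $\rho>0$, an online $(\eps,\delta)$-DP algorithm can turn its input into a stream that, with high probability, is at all times a semi-coreset with constant multiplicative error and additive error $\tilde O(k^{2+\rho}\sqrt d/\eps)$. For $\delta=0$, the factor $\sqrt d$ becomes $d$. The algorithm takes time $\tilde O(ndk)+d(k\log n)^{O(1)}$ and space $d(k\log n)^{O(1)}$.
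\end{theorem}

The original proof starts from the DP 1-Cluster algorithm of \citet{GKM20}, which rests on dimension reduction, lattice covers and private selection. It iterates that algorithm to find all dense balls, places the result inside the sketch of \citet{Meyerson01}, guesses the optimum, and repeats the construction to boost the success probability. Its privacy analysis uses continual counters together with advanced, concurrent and parallel composition theorems.

We use none of these. Our algorithm is run once, and its privacy follows from a single likelihood ratio with three nontrivial factors. The only DP tools are the sparse vector technique and additive noise, and we include their proofs.

\begin{table}[t]
\centering
\caption{Efficient online $(\eps,\delta)$-DP clustering with a constant approximation ratio, for constant $\eps$ and up to polylogarithmic factors. Here $\rho>0$ is any constant.}
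\label{tab:comparison}
\smallskip
\begin{tabular}{lcccc}
\toprule
\textbf{Algorithm} & \textbf{Additive Error} & \textbf{Space} & \textbf{Time} & \textbf{Deletions}\\
\midrule
\citet{EMZ23} & $k^{2.5}d^{3.51}$ & $(kd)^{O(1)}$ & $n(kd)^{O(1)}$ & no\\
\citet{Cohen26} & $k^{2.5}\sqrt d$ & $(kd)^{O(1)}$ & $ndk^2+(kd)^{O(1)}$ & no\\
\citet{AACH26} & $k\sqrt d$ & $n(kd)^{O(1)}$ & $n(kd)^{O(1)}$ & yes\\
Corollary~\ref{cor:consistent} & $k^{2+\rho}\sqrt d$ & $dk^{O(1)}$ & $ndk+dk^{O(1)}$ & no\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

We keep the outer plan of \citet{Cohen26}: grow a private set $Y$ of centers, move each arriving point to its nearest current center, and publish approximate multiplicities. The difficulty lies in growing $Y$ so that the total movement is small.

\paragraph{(Non-Private) Adaptive Sampling.}
Suppose that $Y$ is much more expensive on a batch of points than an optimal solution $C$. Then most of the cost comes from points that are far closer to some $c\in C$ than $c$ is to $Y$. Opening a center at a point $x$ sampled in proportion to $\dist(x,Y)^p$ is therefore likely to halve some distance $\dist(c,Y)$. This is a variant of the analysis by \citet{ADK09} of the seeding rule of \citet{AV07}. Only $O(k\log n)$ halvings matter, so there can be only a few such batches.

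We end a batch, or \emph{phase}, when its cost reaches a threshold. The thresholds grow geometrically, as facility costs do in \citet{COP03} and \citet{LSS16}. They grow fast enough that there are $\tilde O(k)$ phases, and slowly enough that the few exceptional phases can be charged to the others. Cutting a stream privately with the sparse vector technique is standard~\citep{DNRR15,EMZ23}.

\paragraph{Privacy via Hashing.}
We cannot release a sampled point, so we sample a \emph{bucket} of points instead. The bucket of $x$ records a nearby center, called its anchor, and a random-hyperplane hash~\citep{Charikar02} of the direction from the anchor to $x$. A tight cluster occupies few buckets, so its typical bucket is heavy enough to withstand noise. Different directions rarely collide, so the noisy sum of the directions in that bucket points at the cluster. We guess how far to walk in this direction and open a center there.

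Noisy averages of hash buckets were used for static DP clustering by \citet{NS18}, \citet{KS18} and, with hyperplanes, \citet{CK21}. Our choice of anchors is a multiplicative form of the random shifts of \citet{MPX13} and \citet{MPVX15}. That the neighbors of a point occupy few hash buckets is the idea behind the search method of \citet{Panigrahy06}.

\section{Preliminaries}
\label{sec:prelim}

We use the model of \citet{Cohen26}. All points lie in $U=\{x\in\R^d:\|x\|\le 1/2\}$, where $\|\cdot\|$ is the Euclidean norm, and $\dist(x,Y)=\min_{y\in Y}\|x-y\|$. The input is a stream $X=(x_1,\dots,x_n)$ over $U\cup\{\perp\}$, with $\perp$ marking a step without a point. After each step the algorithm outputs a multiset of points of $U$. We write $X_{\le t}$ and $\tX_{\le t}$ for the multisets of all input and all output points up to step $t$.

Throughout, $p\ge1$ is a constant, $\eps,\gamma\in(0,1)$, $\delta\in[0,1/2)$ and $n\ge2$. We assume $k\le n$, since otherwise the allowed additive error exceeds every cost. A real number occupies one word, and arithmetic and draws from standard scalar distributions take unit time.

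\subsection{\texorpdfstring{$(k,p)$}{(k,p)}-Clustering and Semi-Coresets}

For a multiset $P$, let $\cost_P(C)=\sum_{x\in P}\dist(x,C)^p$, and let $\opt_P$ be its minimum over $C\in\binom Uk$.

\begin{definition}[Semi-Coreset~\citep{EMZ23}]\label{def:semi}
We call $Q$ a \emph{$(\kappa,\eta_1,\eta_2)$-semi-coreset} of $P$ if every $C\in\binom Uk$ satisfies
\[
\tfrac1\kappa\,\cost_P(C)-\eta_1\,\opt_P-\eta_2\;\le\;\cost_Q(C)\;\le\;\kappa\,\cost_P(C)+\eta_2 .
\]
For streams, we require this of $Q=\tX_{\le t}$ and $P=X_{\le t}$ for all $t\in[n]$.
\end{definition}

\subsection{DP and Alarms}

We prove privacy against adaptive adversaries~\citep{JRSS23}. The adversary picks each $x_t$ after seeing the earlier outputs. At one step of its choice it may submit a \emph{challenge} point, which the algorithm receives in one world and which is replaced by $\perp$ in the other. The algorithm is \emph{$(\eps,\delta)$-DP} if the probabilities $q,q'$ of any set of output sequences in the two worlds, in either order, satisfy $q\le e^\eps q'+\delta$. Two fixed neighboring streams are a special case.

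The next two lemmas are standard, and are proved in Appendix~\ref{app:prelim}. The first is the sparse vector technique~\citep{DNRRV09}. An \emph{alarm with threshold $T\ge2$} receives at most $n$ inputs from $[0,1]$, whose running sum is its \emph{load}. Let $\zeta_0,\zeta_1,\dots$ be independent Laplace variables of scale $9/\eps$. After its $i$th input, the alarm \emph{rings} and stops if $\text{load}+\zeta_i\ge T+\zeta_0$, and otherwise it stays silent. By convention, an alarm with $T>2n$ always stays silent.

\begin{lemma}[Alarm]\label{lem:alarm}
\textup{(a)} Changing one input changes the probability of any sequence of answers by a factor of at most $e^{\eps/3}$.
\textup{(b)} If all the $\zeta_i$ used have $|\zeta_i|\le T/4$, then the load never exceeds $2T$, and it is at least $T/2$ if the alarm rings.
\end{lemma}

The second concerns noise for vector sums~\citep{DKMMN06,HT10}. If $\delta=0$, let $\nu$ be the density on $\R^d$ proportional to $e^{-\eps\|\xi\|/3}$. If $\delta>0$, let $\nu$ be the density of $N(0,\sigma^2I_d)$ with $\sigma=9\sqrt{\ln(1/\delta)}/\eps$.

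\begin{lemma}[Vector Noise]\label{lem:noise}
Let $\xi\sim\nu$.
\textup{(a)} If $\|\phi\|\le1$, then $\Pr[\nu(\xi)>e^{\eps/3}\nu(\xi+\phi)]\le\delta$.
\textup{(b)} For $b>0$ we have $\Pr[\|\xi\|>\tau]\le e^{-b}$, where $\tau=6(d+b)/\eps$ if $\delta=0$ and $\tau=2\sigma\sqrt{d+b}$ if $\delta>0$.
\end{lemma}

\section{Private Semi-Coreset Construction}

\begin{theorem}[DP Online Semi-Coreset]\label{thm:main}
Fix a constant $\rho\in(0,1]$. Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP. On every fixed input stream, with probability at least $1-\gamma$, it outputs an $(O(1),O(1),\beta)$-semi-coreset, where
\begin{itemize}
\item $\beta=O\big(\frac{d\,k^{2+\rho}}{\eps}\cdot\polylog\frac n\gamma\big)$ if $\delta=0$;
\item $\beta=O\big(\frac{\sqrt{d\log(1/\delta)}\,k^{2+\rho}}{\eps}\cdot\polylog\frac n\gamma\big)$ if $\delta>0$.
\end{itemize}
It always takes time $O(ndK)+dK^{O(1)}$ and space $dK^{O(1)}$, and outputs at most $K$ distinct points, where $K=O\big((k\log n+\log(1/\gamma))\log^2n\big)$.
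\end{theorem}

The main theorem of \citet[Theorem~9]{Cohen26} has $k^3$ and $k^{2.5}$ in the two error bounds, time $\tilde O(ndk^2\log(1/\gamma))+\Lambda^{O(1)}$ and space $\Lambda^{O(1)}$, with $\Lambda\ge kd\log(n/\gamma)$. It follows by taking $\rho=1/2$.

We fix the parameters
\[
L=\lceil10\ln(2n)\rceil,\qquad M=128L\big(kL+\ln(1/\gamma)\big),\qquad K=ML,\qquad b=\lceil400\ln K\rceil,
\]
and take $\tau$ from Lemma~\ref{lem:noise}(b) for this $b$. Note that $K\ge 10^4k$.

\subsection{From Hashing to a New Center: Private Adaptive Sampling}

In this subsection, $Y\subseteq U$ is a fixed set with $1\le|Y|\le K$, and the \emph{weight} of a point is $w(x)=\dist(x,Y)^p\in[0,1]$.

A \emph{random hash for $Y$} is given by independent standard Gaussian vectors $g_1,\dots,g_b\in\R^d$ and independent multipliers $\omega_y\in[0,1]$, for $y\in Y$, with $\Pr[\omega_y\le r]=r^b$ for $r\in[0,1]$. Let $\sg(z)\in\{\pm1\}^b$ list the signs of the products $\langle g_i,z\rangle$. The \emph{anchor}, \emph{direction} and \emph{bucket} of a point $x\notin Y$ are
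\[
a(x)=\arg\min_{y\in Y}\,\omega_y\|x-y\|,\qquad
u(x)=\frac{x-a(x)}{\|x-a(x)\|},\qquad
h(x)=\big(a(x),\sg(u(x))\big).
\]
Here and below, ties are broken by a fixed rule. Points of $Y$ have weight zero and are not hashed.

\begin{lemma}[Hashing]\label{lem:hash}
There is a constant $\eta\in(0,1/14]$, depending only on $\rho$, such that the following hold.
\begin{enumerate}[(a),nosep]
\item For $x\notin Y$, we have $\|x-a(x)\|\le2\,\dist(x,Y)$ with probability at least $1-1/K$.
\item For $x,x'\notin Y$, the probability that $h(x)=h(x')$ and $\|u(x)-u(x')\|>1/40$ is at most $K^{-3}$.
\item For $c\notin Y$, there is a set $\cV_c$ of buckets, determined by the hash, such that $\E|\cV_c|\le K^\rho$ and $\Pr[h(x)\in\cV_c]\ge1/2$ for every $x$ with $\|x-c\|\le\eta\,\dist(c,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With probability at least $1-K2^{-b}\ge1-1/K$, all multipliers lie in $[1/2,1]$, which implies the claim.

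(b) Fix the multipliers, and hence $u(x)$ and $u(x')$. A random hyperplane through the origin separates two vectors at angle $\psi$ with probability $\psi/\pi$. Unit vectors at distance more than $1/40$ make an angle larger than $1/40$, so all their $b$ signs agree with probability at most $e^{-b/(40\pi)}\le K^{-3}$.

(c) Put $\lambda=\frac{1+\eta}{1-\eta}$ and $\mu_y=\min_{y'\ne y}\omega_{y'}\|c-y'\|/\|c-y\|$, with $\min\emptyset=\infty$. Let $\cV_c$ consist of the buckets $(y,s)$ such that $\omega_y\le\lambda\mu_y$ and $s$ differs from $\sg(c-y)$ in at most $\eta b$ places.

Since $\mu_y$ is independent of $\omega_y$, we have $\Pr[\omega_y\le\lambda\mu_y]\le\lambda^b\Pr[\omega_y<\mu_y]$. The events $\omega_y<\mu_y$ are disjoint, so the expected number of eligible $y$ is at most $\lambda^b$. For each of them, the number of eligible $s$ is $\sum_{i\le\eta b}\binom bi\le(e/\eta)^{\eta b}$. Now $b\le401\ln K$, and $\lambda(e/\eta)^\eta\to1$ as $\eta\to0$. Hence $\E|\cV_c|\le K^\rho$ for a small enough constant $\eta$.

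Let $\|x-c\|\le\eta\,\dist(c,Y)$ and $y=a(x)$. Every $y'\in Y$ has $\|x-y'\|/\|c-y'\|\in[1-\eta,1+\eta]$, so the minimality of $\omega_y\|x-y\|$ gives $\omega_y\le\lambda\mu_y$. The angle between $x-y$ and $c-y$ is at most $\arcsin\eta\le\pi\eta/2$. Given the multipliers, their signs thus differ in at most $\eta b/2$ places in expectation, and Markov's inequality finishes the proof.
\end{proof}

The \emph{table} $S$ of a multiset $P$ has one entry for each bucket $v\in Y\times\{\pm1\}^b$, namely
\[
S_v=\sum_{x\in P:\;h(x)=v}w(x)\,u(x).
\]
Algorithm~\ref{alg:new} extracts one center from the table.

\begin{algorithm}[ht]
\caption{Private Adaptive Sampling: $\NewCenter(S)$}
\label{alg:new}
\begin{algorithmic}[1]
\STATE $\tS_v\gets S_v+\xi_v$ for every bucket $v$, with independent $\xi_v\sim\nu$
\STATE Sample a bucket $v=(y,s)$ in proportion to its \emph{score} $\max\{0,\|\tS_v\|-\tau\}$ \\ (if all scores are zero, return the origin)
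\STATE Sample $i\in[L]$ uniformly
\RETURN the projection onto $U$ of $z=y+0.9^i\,\tS_v/\|\tS_v\|$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Halving]\label{lem:halving}
Let $\alpha=2(4/\eta)^p$. Fix $C\in\binom Uk$ and a multiset $P$ whose total weight $W=\cost_P(Y)$ satisfies
\begin{equation}\label{eq:improvable}
W\ge80K^{1+\rho}\tau\qquad\text{and}\qquad W\ge\alpha\big(\cost_P(C)+|P|/n\big).
\end{equation}
Let $S$ be the table of $P$ under a random hash. With probability at least $1/(32L)$, $\NewCenter(S)$ returns a point within distance $\dist(c,Y)/2$ of some $c\in C$ that has $\dist(c,Y)\ge1/n$.
\end{lemma}

\begin{proof}
Write $r_c=\dist(c,Y)$. Call $x\in P$ an \emph{inlier} if $\|x-c\|\le\eta r_c$ for some $c\in C$ with $r_c\ge1/n$. If $x$ is not an inlier and $c$ is its nearest point in $C$, then
\[
\dist(x,Y)\le\|x-c\|+r_c\le(1+1/\eta)\|x-c\|+1/n,
\]
so $w(x)\le\frac\alpha2(\dist(x,C)^p+1/n)$. By \eqref{eq:improvable}, the inliers carry weight at least $W/2$.

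\medskip\noindent\textbf{Many points are good.}
Let $\theta=W/K^{1+\rho}$, so that $\tau\le\theta/80$. Let $W_v$ be the total weight in bucket $v$. Given the hash, call an inlier $x$ \emph{good} if
\begin{enumerate}[(i),nosep]
\item $W_{h(x)}\ge\theta$;
\item the points $x'$ in its bucket with $\|u(x')-u(x)\|>1/40$ have total weight at most $\theta/160$;
\item $\|x-a(x)\|\le2\,\dist(x,Y)$.
\end{enumerate}
Draw $x\in P$ with probability $w(x)/W$, independently of the hash, and let $\cV=\bigcup_{c\in C\smallsetminus Y}\cV_c$. By Lemma~\ref{lem:hash}(c), with probability at least $1/4$ the point $x$ is an inlier and $h(x)\in\cV$. The probability that $h(x)\in\cV$ and (i) fails is at most $\E|\cV|\cdot\theta/W\le k/K$. By Lemma~\ref{lem:hash}(b) and Markov's inequality, (ii) fails with probability at most $160K^{-3}W/\theta\le160/K$. By Lemma~\ref{lem:hash}(a), (iii) fails with probability at most $1/K$. So $x$ is good with probability at least $1/4-(k+161)/K\ge1/8$. In other words, the good points have expected total weight at least $W/8$.

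\medskip\noindent\textbf{A bucket with a good point is often sampled.}
With probability at least $1-K2^be^{-b}\ge1/2$, independently of the hash, all $\|\xi_v\|\le\tau$. Suppose that this happens. If $v$ contains a good point $x$, then (i) and (ii) give
\begin{equation}\label{eq:direction}
\big\|\tS_v-W_v\,u(x)\big\|\;\le\;\frac{W_v}{40}+2\cdot\frac{\theta}{160}+\tau\;\le\;\frac{W_v}{20},
\end{equation}
so the score of $v$ is at least $\frac{19}{20}W_v-\tau\ge W_v/2$. Every bucket $v'$ has score at most $\|S_{v'}\|\le W_{v'}$, so the scores sum to at most $W$. Hence $v$ is sampled with probability at least $W_v/(2W)$. Altogether, with probability at least $\frac12\cdot\frac12\cdot\frac18=\frac1{32}$, the sampled bucket $v$ contains a good point $x$ satisfying \eqref{eq:direction}.

\medskip\noindent\textbf{The new center is close.}
In that case, let $c$ witness that $x$ is an inlier, and let $R=\|x-a(x)\|$. Then $1/(2n)\le(1-\eta)r_c\le R\le1$, and $R\le2(1+\eta)r_c$ by (iii). As $0.9^L\le1/(2n)$, we have $0.9^i\in[0.9R,R]$ with probability at least $1/L$. Normalizing a vector at most doubles its distance to a given unit vector, so by \eqref{eq:direction} the vector $\tS_v/\|\tS_v\|$ is within $1/10$ of $u(x)$. Since $x=a(x)+R\,u(x)$, we get $\|z-x\|\le R/10+R/10$, and so
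\[
\|z-c\|\le R/5+\eta r_c\le(0.4+1.4\eta)\,r_c\le r_c/2 .
\]
Projecting onto the convex set $U$ does not increase the distance to $c$.
\end{proof}

\subsection{From New Centers to Prefix-Approximation}

Algorithm~\ref{alg:main} uses one alarm to end the current phase and one alarm per center to track its multiplicity. The thresholds are given by
\[
m=\Big\lceil\frac{36}{\eps}\ln\frac{8nK}{\gamma}\Big\rceil,\qquad
T_0=m+160K^{1+\rho}\tau,\qquad
T_j=(1+1/M)^j\,T_0 .
\]
To \emph{start phase $j$} means to draw a fresh hash for the current $Y$, set the table $S$ to zero, and create a \emph{phase alarm} with threshold $T_j$.

\begin{algorithm}[ht]
\caption{Private Semi-Coreset}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $Y\gets\{0\}$; give the center $0$ an alarm with threshold $m$; start phase $0$
\FOR{$t=1,\dots,n$}
  \STATE $f_t\gets$ the point of $Y$ nearest to $x_t$, and $w_t\gets\|x_t-f_t\|^p$ \hfill ($f_t={\perp}$, $w_t=0$ if $x_t={\perp}$)
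  \STATE If $w_t>0$, add $w_t\,u(x_t)$ to $S_{h(x_t)}$
  \FOR{$y\in Y$}
    \STATE Feed $\mathbf 1[f_t=y]$ to the alarm of $y$, and let $T$ be its threshold
    \STATE If it rings, output $T$ copies of $y$ and give $y$ a new alarm with threshold $2T$
  \ENDFOR
  \STATE Feed $w_t$ to the phase alarm
  \IF{the phase alarm rings}
    \STATE Add $\NewCenter(S)$ to $Y$; if this point is new, give it an alarm with threshold $m$
    \STATE Start the next phase
  \ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

Phase $j$ can end only if $2^{j/M}\le T_j\le2n$. Therefore the number of phases and the size of $Y$ are always at most $M\log_2(2n)+2\le K$. It follows that the alarms use at most $2n(K+1)\le4nK$ Laplace variables. Let $\mathcal E$ be the event that all of them are at most $m/4$ in absolute value. By the choice of $m$ and a union bound, $\Pr[\mathcal E]\ge1-\gamma/2$. On $\mathcal E$, Lemma~\ref{lem:alarm}(b) applies to every alarm.

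\begin{lemma}[Prefix-Approximation]\label{lem:prefix}
With probability at least $1-\gamma$, the event $\mathcal E$ holds and, for all $t\in[n]$,
\[
\Phi_t:=w_1+\dots+w_t\;\le\;16\alpha\,(\opt_{X_{\le t}}+1)+8MT_0 .
\]
\end{lemma}

\begin{proof}
Fix $t$ and an optimal solution $C$ for $X_{\le t}$. Call a phase \emph{improvable} if it ends and its multiset $P$ of points satisfies \eqref{eq:improvable} for the set $Y$ in force during the phase. Let $Z$ be the number of improvable phases, and let $H$ be the number of those in which the halving of Lemma~\ref{lem:halving} occurs. Each $\dist(c,Y)$ starts at $1/2$ or less and never increases, so it can be halved at most $\log_2n$ times from a value of at least $1/n$. Thus $2^H\le n^k$.

Condition on all earlier phases and on the noise of the current phase alarm. This fixes $Y$ and $P$, and whether the phase is improvable, because the inputs to the alarm do not depend on the current hash. The hash and the coins of $\NewCenter$ are still fresh, so Lemma~\ref{lem:halving} applies. An improvable phase therefore multiplies the running value of $e^{Z/(64L)}2^{-H}$ by at most $e^{1/(64L)}\big(1-\frac1{64L}\big)\le1$ in expectation, and other phases leave it unchanged. Hence $\E[e^{Z/(64L)}]\le n^k$, and
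\[
\Pr[Z\ge M/2]\le n^ke^{-M/(128L)}=n^ke^{-kL}\gamma\le\gamma/(2n).
\]
By a union bound, with probability at least $1-\gamma$ we have both $\mathcal E$ and $Z<M/2$ for every choice of $t$.

Suppose so, and let $x_t$ arrive in phase $j$. A phase $i<j$ has weight $W\ge T_i/2\ge80K^{1+\rho}\tau$. If it is not improvable, it must violate the second condition in \eqref{eq:improvable}, so $T_i\le2W\le2\alpha(\cost_P(C)+|P|/n)$. Summing separately over the improvable phases and the others gives
\[
M(T_j-T_0)=\sum_{i<j}T_i\;\le\;\frac M2\,T_j+2\alpha\,(\opt_{X_{\le t}}+1).
\]
Thus $MT_j\le4\alpha(\opt_{X_{\le t}}+1)+2MT_0$. Finally, phase $i$ has weight at most $2T_i$, so $\Phi_t\le2\sum_{i\le j}T_i\le4MT_j$.
\end{proof}

\subsection{Putting Things Together: Proof of Theorem~\ref{thm:main}}

\paragraph{Semi-Coreset Guarantee.}
Assume the conclusion of Lemma~\ref{lem:prefix} and fix $t$. Let $F$ be the multiset of the points $f_i\ne{\perp}$ with $i\le t$, and let $N_y$ and $\tN_y$ be the multiplicities of $y\in Y$ in $F$ and in $\tX_{\le t}$. The loads of the alarms of $y$ sum to $N_y$. Those that have rung have thresholds $m,2m,4m,\dots$ summing to $\tN_y$, and the current one has threshold $\tN_y+m$. So Lemma~\ref{lem:alarm}(b) gives
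\begin{equation}\label{eq:counts}
\tN_y/2\le N_y\le4\tN_y+2m .
\end{equation}
All distances are at most $1$, and $(r+r')^p\le2^{p-1}(r^p+r'^p)$ for $r,r'\ge0$. Hence every $C\in\binom Uk$ satisfies
\begin{align*}
\cost_{\tX_{\le t}}(C)&\le2\,\cost_F(C)\le2^p\big(\cost_{X_{\le t}}(C)+\Phi_t\big),\\
\cost_{X_{\le t}}(C)&\le2^{p-1}\big(\cost_F(C)+\Phi_t\big)\le2^{p-1}\big(4\,\cost_{\tX_{\le t}}(C)+2mK+\Phi_t\big).
\end{align*}
Insert the bound on $\Phi_t$, and use $\opt_{X_{\le t}}\le\cost_{X_{\le t}}(C)$ in the first line. This gives Definition~\ref{def:semi} with $\kappa,\eta_1=O(1)$ and $\eta_2=O(KT_0)=O(Km+K^{2+\rho}\tau)$. Since $K\le k\cdot\polylog(n/\gamma)$ and $b=O(\log(n/\gamma))$, this is within the stated bound on $\beta$.

\paragraph{Privacy.}
Fix the coins of the adversary. Let the \emph{transcript} record all hashes, all answers of alarms, all noisy sums $\tS_v$, and all choices $(v,i)$ made by $\NewCenter$. It determines the output, so it suffices to show that the transcript is private.

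A fixed transcript determines the moves of the adversary and, at each step, the set $Y$, the hash and the running alarms. In each world it therefore determines all inputs to alarms and all sums $S_v$. Its density is a product of three kinds of factors:
\begin{itemize}[nosep]
\item for each alarm, the probability that it gives the recorded answers on its inputs;
\item for each noisy sum, the value $\nu(\tS_v-S_v)$;
\item factors for the hashes and the choices $(v,i)$, which are the same in both worlds.
\end{itemize}
The challenge point affects only one input of the current phase alarm, one input of the alarm of its nearest center, and at most one sum $S_v$, which it shifts by a vector of norm at most $1$. By Lemma~\ref{lem:alarm}(a), the density in either world divided by the density in the other is at most
\[
e^{\eps/3}\cdot e^{\eps/3}\cdot\frac{\nu(\xi)}{\nu(\xi+\phi)}.
\]
Here $\xi$ is the noise added to that sum in the former world, and $\phi$ is the difference between the two values of the sum. The last factor is absent if no sum is affected or if the phase never ends. Since $\xi$ is drawn after $\phi$ is determined, Lemma~\ref{lem:noise}(a) shows that the ratio exceeds $e^\eps$ with probability at most $\delta$ in the former world. This implies $(\eps,\delta)$-DP.

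\paragraph{Efficiency.}
Each step computes at most $K$ distances and $b$ inner products and feeds at most $K+1$ alarms, in time $O(dK)$. The table has at most $K2^b=K^{O(1)}$ entries, and it is created and scanned in each of at most $K$ phases. Only the table, the hash, the set $Y$ and the running alarms are stored. The output consists of $O(K\log n)$ pairs (center, multiplicity), with total multiplicity at most $4nK$. \qed

\section{From DP Semi-Coreset to DP Consistent Clustering}

Consistent clustering follows by the same post-processing as in \citet{Cohen26}, with the same non-private algorithm. That algorithm plays no role in Theorem~\ref{thm:main}.

\begin{theorem}[\citealp{FLNS21}]\label{thm:flns}
Consider a stream of at most $N$ points in which the ratio of the largest to the smallest nonzero distance is at most $\Delta$. An online algorithm with consistency $k\cdot\polylog(N\Delta)$ maintains, with high probability, an $O(1)$-approximate $(k,p)$-clustering of every prefix. Beyond reading the input, its time and space are polynomial in the number of distinct points, $d$ and $\log(N\Delta)$.\footnote{\citet{FLNS21} write out the case $p=1$ and note the extension to constant $p$; see also \citet{CJWZ25}. We take the complexity bound from the formulation in \citet[Theorem~15]{Cohen26}.}
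\end{theorem}

\begin{corollary}\label{cor:consistent}
Let $\beta$ be as in Theorem~\ref{thm:main} with $\gamma=1/n$. There is an online $(\eps,\delta)$-DP algorithm with consistency $k\cdot\polylog(nd)$ whose sets $C_t$ of $k$ centers satisfy, with high probability, $\cost_{X_{\le t}}(C_t)=O(\opt_{X_{\le t}}+\beta)$ for all $t$. It takes time $\tilde O(ndk)+(kd\log n)^{O(1)}$ and space $(kd\log n)^{O(1)}$.
\end{corollary}

\begin{proof}
Round the coordinates of the points output by Algorithm~\ref{alg:main} toward zero to multiples of $1/(nd)$, and apply Theorem~\ref{thm:flns} with $N=4nK$ and $\Delta=nd$. This is post-processing of a stream with at most $K$ distinct points, which gives the claims on privacy, consistency, time and space.

Rounding moves each point by at most $1/n$, and by \eqref{eq:counts} there are at most $2n$ points when Algorithm~\ref{alg:main} succeeds. So rounding changes every cost by at most a constant factor and an additive constant. If $C^*$ is optimal for $X_{\le t}$, the two sides of Definition~\ref{def:semi} now give
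\[
\cost_{X_{\le t}}(C_t)
=O\big(\cost_{\tX_{\le t}}(C_t)+\opt_{X_{\le t}}+\beta\big)
=O\big(\cost_{\tX_{\le t}}(C^*)+\opt_{X_{\le t}}+\beta\big)
=O\big(\opt_{X_{\le t}}+\beta\big).\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}

One private sampling step per phase is enough to maintain a semi-coreset of a stream. We leave three questions open.
\begin{itemize}[nosep]
\item \textbf{Practicality:} We chose constants to keep the proof short. The approximation ratio is large, and the exponent in the table size $K^{O(1)}$ is in the hundreds. How far can a better hash reduce them?
\item \textbf{Error Dependency on $k$:} Our error pays for $\tilde O(k)$ phases, each of weight proportional to $k^{1+\rho}$. Can an equally simple small-space algorithm match the linear dependence of \citet{AACH26}?
\item \textbf{Adversarial Streams:} As in \citet{Cohen26}, privacy holds for adaptive inputs, while accuracy is proved for a fixed stream. Lemma~\ref{lem:prefix} uses this when it fixes an optimal solution in advance. Can the assumption be removed?
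\end{itemize}

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}
\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:alarm}]
If $T>2n$, both parts are trivial, as the alarm is silent and its load is at most $n$. Assume $T\le2n$.

(a) The loads under the two input sequences always differ by at most $1$. Take noise values that produce the given answers on one sequence. Increase $\zeta_0$ by $1$ and, if the alarm rings at input $i$, increase $\zeta_i$ by $2$. The shifted noise produces the same answers on the other sequence, and the shift changes the density by a factor of at most $e^{3\eps/9}$.

(b) A ring implies that the load is at least $T-T/2$. Silence implies that it is below $T+T/2$, so after the next input it is at most $3T/2+1\le2T$. After the first input the load is at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $\delta=0$. Part (a) is the triangle inequality. The vector $\xi$ has a uniform direction, and its length is a sum of $d$ independent exponential variables of mean $3/\eps$; in particular, it can be sampled in time $O(d)$. Thus $\E[e^{\eps\|\xi\|/6}]=2^d$, and Markov's inequality gives (b).

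Let $\delta>0$. Then
\[
\ln\frac{\nu(\xi)}{\nu(\xi+\phi)}=\frac{\langle\xi,\phi\rangle}{\sigma^2}+\frac{\|\phi\|^2}{2\sigma^2}.
\]
The second term is at most $\eps/6$. The first is a centered Gaussian of variance at most $1/\sigma^2$, so it exceeds $\eps/6$ with probability at most $e^{-\eps^2\sigma^2/72}\le\delta$. This proves (a). Finally, $\E[e^{\|\xi\|^2/(4\sigma^2)}]=2^{d/2}$, and Markov's inequality gives (b).
\end{proof}

\end{document}
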